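\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{quest}[theor]{Question}

\DeclareMathOperator{\cov}{\mathbf{cov}}
\newcommand{\covM}{\cov({\mathcal M})}
\newcommand{\eq}{{\mathfrak e\mathfrak q}}
\newcommand{\dom}{{\mathfrak d}}
\newcommand{\eps}{\epsilon}
\newcommand{\SetOf}[2]{\left\{#1 \ \left| \ #2 \right.\right\}}

\title[Translates covering a Polish group]{A short computation of the number
of translates needed to cover a non-locally compact Polish group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{translations, nowhere dense sets, Polish groups, cardinal invariants}
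\subjclass{03E17}

\begin{document}

\begin{abstract}
Miller and Stepr\={a}ns gave a criterion for a Polish group to be the union
of $\covM$ translates of one closed nowhere dense set. They applied it to the
infinite symmetric group, to Banach spaces with an unconditional basis and to
various homeomorphism groups. The criterion and each of these applications
are proved here in a few lines. A single argument, which needs no information
about the particular group, then gives the same conclusion for every Polish
group that is not locally compact.
\end{abstract}

\maketitle

The problem of covering the reals by few translates of one meagre set is
surveyed in \S2.7 of \cite{BJ}. Miller and Stepr\={a}ns \cite{MS} took it up
for arbitrary Polish groups. Their main theorem is a criterion under which
the number of translates needed is $\covM$, the least number of meagre sets
covering the line. They verified the criterion for several groups and asked
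whether the conclusion holds for every closed, non-$\sigma$-compact group of
homeomorphisms of the Hilbert cube. Dobrowolski and Marciszewski \cite{DM}
later obtained it for the non-locally compact Polish groups with a complete
left invariant metric. This class contains the infinite dimensional separable
Banach spaces, but not the symmetric group. Hru\v{s}\'ak, Wohofsky and
Zindulka \cite{HWZ} approached the problem through strong measure zero; see
also the survey \cite{HZi}.

The purpose of this note is to shorten the arguments of \cite{MS} and then to
dispense with the study of individual groups. The criterion appears as
Theorem~\ref{t:criterion} and its applications as
Corollaries~\ref{c:perm}--\ref{c:homeo}. The tree lemma of \cite{MS} is
replaced by a colouring of the integers. No use is made of unconditional
bases, nested partitions of the interval, invariance of domain or the
homogeneity of the Hilbert cube. Theorem~\ref{t:general}, which appears to be
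new, treats all non-locally compact Polish groups at once and answers the
question just mentioned. Its proof does not depend on the criterion or on the
examples.

Throughout, $G$ is a Polish group with identity $1$ and
$\{q_m\}_{m\in\omega}$ is a dense subset of $G$. The length of a finite
sequence $s$ is $|s|$. For a compact metric space $X$, the group of its
homeomorphisms with the uniform topology is denoted by ${\mathbb H}(X)$.

\begin{defin}
The cardinal $\cov_G$ is the least size of a set $Q\subseteq G$ for which
$QC=G$ holds with some closed nowhere dense $C\subseteq G$.
\end{defin}

If such a covering exists then $G$ has no isolated points, and so
$|Q|\geq\covM$. Hence only upper bounds need to be proved. As in \cite{MS},
they rest on the following theorem of Bartoszy\'nski \cite{Ba}, which refines
work of Miller \cite{Mi}; see Lemma~2.4.2 of \cite{BJ}.

\begin{theor}\label{t:different}
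There is ${\mathcal F}\subseteq\omega^\omega$ of cardinality $\covM$ such
that for each $\varphi\in\omega^\omega$ some $f\in{\mathcal F}$ satisfies
$f(m)\neq\varphi(m)$ for all $m$.
\end{theor}

Fix such a family ${\mathcal F}$. The next lemma isolates the diagonal
argument of \cite{MS}.

\begin{lemma}\label{l:diagonal}
Let $B_m\subseteq G$, for $m\in\omega$, be sets whose union is dense and
open. Suppose that there are $x_f\in G$, for $f\in{\mathcal F}$, such that
$x_fB_m\cap x_{f'}B_m=\emptyset$ whenever $f(m)\neq f'(m)$. Then
$\cov_G=\covM$.
\end{lemma}

\begin{proof}
The set $C=G\setminus\bigcup_mB_m$ is closed and nowhere dense. Given
$g\in G$, all $f\in{\mathcal F}$ with $g\in x_fB_m$ take the same value at
$m$. Call it $\varphi(m)$, and put $\varphi(m)=0$ if there is no such $f$.
Choose $f\in{\mathcal F}$ differing from $\varphi$ everywhere. Then $g$ lies
in no $x_fB_m$, and so $g\in x_fC$.
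\end{proof}

\begin{theor}[Miller and Stepr\={a}ns]\label{t:criterion}
Let $T\subseteq\omega^{<\omega}$ be a non-empty tree in which every node has
infinitely many immediate successors. Let $B_k$ and $A^j_k$, for
$j,k\in\omega$, be subsets of $G$ such that
\begin{itemize}
\item $\bigcap_kA_k^{b(k)}\neq\emptyset$ for every branch $b$ of $T$,
\item $\bigcup_kB_k$ is dense and open,
\item $A_k^iB_k\cap A_k^jB_k=\emptyset$ whenever $i\neq j$.
\end{itemize}
Then $\cov_G=\covM$.
\end{theor}

\begin{proof}
There is $c:\omega\to\omega$ mapping each set
$\Sigma(t)=\SetOf{n}{t^\frown n\in T}$, for $t\in T$, onto $\omega$: list the
pairs $(t,j)\in T\times\omega$ and, for each in turn, give the value $j$ to
an unused element of $\Sigma(t)$. Hence for every $f$ there is a branch $b_f$
with $c\circ b_f=f$. Choose $x_f\in\bigcap_kA_k^{b_f(k)}$. Since
$f(m)\neq f'(m)$ implies $b_f(m)\neq b_{f'}(m)$, Lemma~\ref{l:diagonal}
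applies.
\end{proof}

In the applications there is no need to design the sets $B_m$, because small
neighbourhoods of the points $q_m$ will serve. This idea is due to Prikry
(see \cite{HZi}), and the following form of it is in essence contained in
\cite{HWZ}.

\begin{propo}\label{p:small}
Suppose that there are $x_f\in G$, for $f\in\omega^\omega$, and
neighbourhoods $V_m$ of $1$ such that $x_f^{-1}x_{f'}\notin V_m$ whenever
$f(m)\neq f'(m)$. Then $\cov_G=\covM$.
\end{propo}

\begin{proof}
Choose open sets $B_m\ni q_m$ with $B_mB_m^{-1}\subseteq V_m$. If $x_fB_m$
meets $x_{f'}B_m$ then $x_f^{-1}x_{f'}\in V_m$. Now use
Lemma~\ref{l:diagonal}.
\end{proof}

\begin{corol}\label{c:perm}
The permutation group $G$ of a countably infinite set satisfies
$\cov_G=\covM$.
\end{corol}

\begin{proof}
Take the set to be $\omega$. The map $2m\mapsto2^{m+1}(2f(m)+1)$ is
one-to-one and has co-infinite domain and range, so it extends to a
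permutation $x_f$. Apply Proposition~\ref{p:small} with $V_m$ the stabilizer
of $2m$.
\end{proof}

The next statement was proved in \cite{MS} for spaces with an unconditional
basis and in \cite{DM} in general.

\begin{corol}\label{c:banach}
Every infinite dimensional separable Banach space $G$ satisfies
$\cov_G=\covM$.
\end{corol}

\begin{proof}
By Riesz's Lemma there are unit vectors $e_j$ with $\|e_i-e_j\|\geq1$ for
$i\neq j$. Let $x_f=\sum_k4^{-k}e_{f(k)}$. If $f$ and $f'$ first differ at
$k\leq m$ then
$$\|x_f-x_{f'}\|\geq4^{-k}-2\sum_{i>k}4^{-i}\geq4^{-m}/3,$$
so Proposition~\ref{p:small} applies.
\end{proof}

\begin{corol}\label{c:homeo}
Let $X$ be a compact metric space and $\pi:X\to[0,1]$ a continuous
surjection. Suppose that for each increasing $h\in{\mathbb H}([0,1])$ there
is $\hat h\in{\mathbb H}(X)$ with $\pi\circ\hat h=h\circ\pi$. Then
$\cov_{{\mathbb H}(X)}=\covM$.
\end{corol}

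\begin{proof}
Let $a_m$ be a homeomorphism of $I_m=[2^{-m-1},2^{-m}]$ moving every interior
point to the right, and let $p_m$ be an interior point of $I_m$. Let $h_f$ be
the increasing homeomorphism of $[0,1]$ which agrees on each $I_m$ with the
iterate $a_m^{f(m)}$, and put $x_f=\hat h_f$. Choose $z_m\in\pi^{-1}\{p_m\}$
and let
$$V_m=\SetOf{x\in{\mathbb H}(X)}{a_m^{-1}(p_m)<\pi(x(z_m))<a_m(p_m)},$$
a neighbourhood of the identity. Since
$\pi(x_f^{-1}x_{f'}(z_m))=a_m^{f'(m)-f(m)}(p_m)$, it follows that
$x_f^{-1}x_{f'}\in V_m$ only if $f(m)=f'(m)$. Apply
Proposition~\ref{p:small}.
\end{proof}

The corresponding result in \cite{MS} also requires $\pi$ to be open and to
satisfy a density condition. Corollary~\ref{c:homeo} covers all the spaces
considered there. Indeed, the cubes $[0,1]^k$ with $1\leq k\leq\omega$ have
$[0,1]$ as a factor, a sphere $S^n$ with $n\geq1$ is the suspension of
$S^{n-1}$, and a closed orientable surface is the boundary of $K\times[0,1]$
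for a disc with holes $K$. In each case $\pi$ is the coordinate in $[0,1]$
and $\hat h$ acts on that coordinate alone. The hypothesis is also preserved
when $X$ is multiplied by a non-empty compact metric space.

\medskip

In a general group there is no formula for $x_f$, and it will be obtained as
a limit. Let $\lambda$ be a compatible left invariant metric on $G$, so that
$\rho(x,y)=\lambda(x^{-1},y^{-1})$ is right invariant. The metric
$D=\lambda+\rho$ is compatible and complete by Corollary~1.2.2 of \cite{BK}.
Say that $x$ is \emph{$\eps$-far} from a set $E$ if $\lambda(x,e)>\eps$ and
$\rho(x,e)>\eps$ for all $e\in E$.

\begin{lemma}\label{l:far}
If $G$ is not locally compact and $O\subseteq G$ is non-empty and open, then
there is $\eps>0$ such that, for every finite $E\subseteq G$, some point of
$O$ is $\eps$-far from $E$.
\end{lemma}

\begin{proof}
Choose $p\in O$ and a symmetric neighbourhood $V$ of $1$ with
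$VpV\subseteq O$. If $V$ were totally bounded for $\lambda$ then, by
symmetry, it would be totally bounded for $\rho$ and hence for $D$, and its
closure would be compact. So there are $\eps>0$ and
$\{u_i\}_{i\in\omega}\subseteq V$ with $\lambda(u_i,u_j)>2\eps$ for
$i\neq j$.

Consider the $N\times N$ array of points $u_i^{-1}pu_j\in O$. The entries of
each row are more than $2\eps$ apart in $\lambda$, and those of each column
are more than $2\eps$ apart in $\rho$. Hence at most $2N|E|$ of the $N^2$
entries fail to be $\eps$-far from $E$. Take $N>2|E|$.
\end{proof}

Recall that $\dom$ is the least size of a family in $\omega^\omega$ which
dominates every function, whether eventually or everywhere. The next proof
ends with two cases, according to whether $\covM<\dom$. A similar use of
$\dom$ occurs in the proof of Theorem~\ref{t:different} and in \cite{HWZ}.
Convergence is secured by treating only finitely many points at each stage,
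as in the construction of a submeasure in \cite{HZa}. The second case is
related to Solecki's work \cite{So} on groups with an invariant metric.

\begin{theor}\label{t:general}
If the Polish group $G$ is not locally compact then $\cov_G=\covM$.
\end{theor}

\begin{proof}
For a strictly increasing $h:\omega\to\omega$ let
$$S=\SetOf{t\in\omega^{<\omega}}{t(i)\leq h(|t|)\text{ for all }i<|t|}$$
and let $P$ be the set of $f\in\omega^\omega$ with infinitely many initial
segments in $S$. If $\covM<\dom$ then the functions
$n\mapsto\max_{i<n}f(i)$, for $f\in{\mathcal F}$, are not a dominating
family, so $h$ can be chosen to make ${\mathcal F}\subseteq P$. Otherwise let
$h$ be arbitrary.

The set $S$ has finitely many members of each length. Call $t\in S$ a
\emph{child} of $s$ if $s$ is the longest proper initial segment of $t$
belonging to $S$. Every non-empty $t\in S$ is the child of exactly one $s$.
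Every $s\in S$ has a child of each length $n>|s|$, obtained by padding $s$
with the value $h(n)$.

Points $y_t$, for $t\in S$, and numbers $\eps_n>0$ will be chosen by
induction, starting with $y_\emptyset=1$ and $\eps_0=1$. Suppose that
$\eps_n$ and the $y_s$ with $|s|\leq n$ are known. Using Lemma~\ref{l:far},
choose $\eps_{n+1}\leq\eps_n/2$ so that, for each $s\in S$ of length $n$ and
each finite $E$, the open $D$-ball of radius $\eps_n$ about $y_s$ contains a
point $6\eps_{n+1}$-far from $E$. Then take the $t\in S$ of length $n+1$ one
at a time. If $t$ is a child of $s$, the choice of $\eps_{|s|+1}$ makes it
possible to find $y_t$ such that
\begin{enumerate}
\item $D(y_t,y_s)<\eps_{|s|}$,
\item $y_t$ is $6\eps_{|s|+1}$-far from the points chosen earlier and from
all products $q_lq_m$ with $l,m<|t|$.
\end{enumerate}
For $f\in P$ let $x_f$ be the limit of $y_t$ as $t$ runs through the initial
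segments of $f$ in $S$. By (1) and the completeness of $D$ the limit exists,
and
\begin{enumerate}
\setcounter{enumi}{2}
\item $D(x_f,y_t)\leq2\eps_{|t|}$ whenever $t\in S$ and $t\subseteq f$.
\end{enumerate}
Finally, let $B_m=\SetOf{b\in G}{D(b^{-1},q_m)<\eps_{m+1}}$. The union of
these sets is dense and open.

\begin{claim}\label{cl:left}
If $f,f'\in P$ and $x_fB_m$ meets $x_{f'}B_m$, then $f$ and $f'$ have a
common initial segment in $S$ of length greater than $m$.
\end{claim}

\begin{proof}
Write $x_fb=x_{f'}b'$ with $b,b'\in B_m$. By left invariance,
$$\lambda(x_f,x_{f'})=\lambda(b^{-1},(b')^{-1})<2\eps_{m+1}.$$
It may be assumed that $f\neq f'$. Let $s$ be their longest common initial
segment in $S$. Then $f$ and $f'$ extend different children of $s$, so (2)
and (3) give $\lambda(x_f,x_{f'})>(6-2-2)\eps_{|s|+1}$. Hence $|s|>m$.
\end{proof}

Call a child $t$ of $s$ \emph{bad for $g$} if $g\in x_fB_m$ for some
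$f\in P$ extending $t$ and some $m$ with $|s|\leq m<|t|$.

\begin{claim}\label{cl:right}
For each $g\in G$ and $s\in S$, only finitely many children of $s$ are bad
for $g$.
\end{claim}

\begin{proof}
Let $\delta=\eps_{|s|+1}$. Choose $l$ with $\rho(g,q_l)<\delta$, and then
$N>l$ such that $\rho(gvg^{-1},1)<\delta$ whenever $\rho(v,1)<\eps_N$.
Suppose that $f$ and $m$ witness that $t$ is bad, so that $x_f=gb^{-1}$ with
$b\in B_m$. If $m\geq N$ then $v=b^{-1}q_m^{-1}$ satisfies
$\rho(v,1)<\eps_N$. By (3) and right invariance,
\begin{align*}
\rho(y_t,q_lq_m)
&\leq\rho(y_t,x_f)+\rho(gb^{-1},gq_m)+\rho(gq_m,q_lq_m)\\
&=\rho(y_t,x_f)+\rho(gvg^{-1},1)+\rho(g,q_l)<4\delta.
\end{align*}
This contradicts (2), because $l<m<|t|$. Therefore $m<N$.

Functions extending different children of $s$ have no common initial segment
in $S$ longer than $s$. So, by Claim~\ref{cl:left}, each $m\geq|s|$ is a
witness for at most one child. Hence at most $N$ children are bad.
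\end{proof}

If $\covM<\dom$ then ${\mathcal F}\subseteq P$, and Claim~\ref{cl:left}
supplies the hypothesis of Lemma~\ref{l:diagonal}.

Otherwise it suffices to show that $\cov_G\leq\dom$. Let ${\mathcal D}$ be a
family of $\dom$ functions from $S$ to $\omega$ such that every function from
$S$ to $\omega$ lies everywhere below one of them. For $\beta\in{\mathcal D}$
let $s_0=\emptyset$, let $s_{i+1}$ be a child of $s_i$ with
$|s_{i+1}|>\beta(s_i)$, and put $f_\beta=\bigcup_is_i\in P$. Given $g\in G$,
use Claim~\ref{cl:right} to find $\beta\in{\mathcal D}$ such that, for every
$s$, the children of $s$ which are bad for $g$ have length at most
$\beta(s)$. Then none of the corresponding $s_{i+1}$ is bad for $g$. Every
$m$ satisfies $|s_i|\leq m<|s_{i+1}|$ for some $i$, so $g$ lies in no
$x_{f_\beta}B_m$. Thus the translates of $G\setminus\bigcup_mB_m$ by the
points $x_{f_\beta}$ cover $G$.
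\end{proof}

\begin{corol}
Every closed subgroup $G$ of ${\mathbb H}([0,1]^\omega)$ which is not
$\sigma$-compact satisfies $\cov_G=\covM$.
\end{corol}

\begin{proof}
Such a group is Polish, and locally compact Polish groups are
$\sigma$-compact.
\end{proof}

Let $\eq$ be the least size of a pointwise bounded family
${\mathcal E}\subseteq\omega^\omega$ such that every function differs
everywhere from some member of ${\mathcal E}$. It is known that $\cov_G=\eq$
for all non-discrete locally compact Polish groups \cite{HWZ}. Combined with
Theorem~\ref{t:general}, this shows that $\eq$ and $\covM$ are the only
values taken by $\cov_G$ on non-discrete Polish groups, which answers another
question of \cite{MS}.

The proof of Claim~\ref{cl:right} uses the fact that all the sets $B_m^{-1}$
are translated by the same element $g$. Consequently it does not settle the
corresponding problem for strong measure zero.

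\begin{quest}
Does every non-locally compact Polish group have a subset of cardinality
$\covM$ which is not of strong measure zero in a left invariant metric?
\end{quest}

\end{document}
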